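\documentclass[11pt]{amsart}
\usepackage[margin=0.9in]{geometry}
\usepackage{amsmath,amssymb,amsthm,float,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\def\Z{\mathbb Z}
\def\Q{\mathbb Q}
\def\C{\mathbb C}
\def\V{\mathbb V}
\def\W{\mathbb W}
\def\Dm{\Delta_{\max}}

\title{A linear bound on Coulomb branch dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the scaling dimensions of a conical special K\"ahler geometry on $\C^r$ are at most $12r$, and at most $(10+o(1))r$ for large $r$. The value $6r$ occurs in every rank, and the best previous bound had order $r\log\log r$. This answers a question of Argyres and Martone. We also show that the list of dimensions allowed by the totient bound, which Caorsi and Cecotti suggested is exact, contains an unrealized value in every rank $r\geq2$.
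\end{abstract}

\maketitle

\section{Introduction}

Many algebraic integrable systems carry a scaling symmetry. They are Lagrangian fibrations
\begin{equation}\label{eq:fibration}
\pi\colon X\to B=\C^r
\end{equation}
equivariant for a $\C^*$-action with positive weights $d_1,\dots,d_r$ on the base and weight $s>0$ on the symplectic form. Hitchin systems are the basic examples. The same structure describes the Coulomb branch of a four-dimensional $\mathcal N=2$ superconformal field theory with freely generated chiral ring \cite{DW,Fr}. There $r$ is called the rank, and the ratios $\Delta_j=d_j/s$ are the \textbf{dimensions} of the Coulomb branch operators. We work with the structure induced on $B$, a \emph{conical special geometry} (Definition~\ref{def}), which does not require a total space $X$.

The dimensions are subject to an arithmetic restriction. Write $\varphi$ for Euler's function.

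\begin{proposition}[\cite{AM,CC}]\label{prop:totient}
If $n/m$, in lowest terms, is a dimension in rank $r$, then $m\leq n$ and $\varphi(n)\leq 2r$.
\end{proposition}

Let $\mathcal L_r$ be the set of fractions with these two properties. Its largest element is
\[
M(r):=\max\{n\mid\varphi(n)\leq2r\}\sim 2e^\gamma\, r\log\log r .
\]
Argyres and Martone \cite{AM} raised the question whether there are theories whose largest dimension grows at this rate, and whose central charges grow like $r^2\log\log r$. Caorsi and Cecotti \cite[Section~1.1]{CC} suggested that every element of $\mathcal L_r$ is realized. Further constraints were worked out in \cite{Ce,ACDMMS} and solved in ranks at most four. Their behaviour in large rank was posed as an open problem by Perlmutter \cite[Section~4.1]{Pe}.

Our first result determines the order of growth.

\begin{theorem}\label{thm:main}
Consider a conical special geometry of rank $r$. Let $\rho\leq r$ be the number of its distinct dimensions, and let $\Dm=n/m$ be the largest one, in lowest terms. Then
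\[
\Dm\leq 12\rho\leq 12r .
\]
Moreover, $n\leq(10+\varepsilon)\rho+C_\varepsilon$ for every $\varepsilon>0$, where $C_\varepsilon$ depends only on $\varepsilon$.
\end{theorem}

\begin{table}[H]
\begin{center}
\begin{tabular}{|c|c|c|c|}
\hline
 & previous bound & new bound & attained\\
\hline\hline
$\Dm$ & $M(r)$ & $12r$ & $6r$\\
\hline
numerator of $\Dm$ & $M(r)$ & $(10+o(1))r$ & $6r$\\
\hline
$2a-c$ & $(e^\gamma+o(1))r^2\log\log r$ & $6r^2$ & $(6r^2+5r)/4$\\
\hline
\end{tabular}
\end{center}
\caption{Bounds in rank $r$. The last column refers to the example in Section~\ref{sec:examples}.}
\end{table}

In the last row we use the notation
\begin{equation}\label{eq:ST}
2a-c:=\frac14\sum_j(2\Delta_j-1).
\end{equation}
In a field theory this is the Shapere--Tachikawa formula for the central charges $a,c$ \cite{ST}.

\begin{corollary}\label{cor:charges}
Every conical special geometry satisfies $\Dm^2/576\leq 2a-c\leq 6r^2$.
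\end{corollary}

So the question of \cite{AM} has a negative answer. The corollary also removes both logarithmic factors from the bound on AdS scale separation in \cite[(3.10)]{Pe}. When $a\approx c$, it gives at least about $\sqrt{c/6}$ Coulomb branch generators, all of dimension at most about $24\sqrt c$.

Theorem~\ref{thm:main} excludes the top of $\mathcal L_r$ once $r$ is large. A different argument excludes its smallest element above $1$, already from rank two.

\begin{theorem}\label{thm:list}
For every $r\geq2$, the number $M(r)/(M(r)-1)\in\mathcal L_r$ is not a dimension in rank $r$. For all large $r$, a fixed positive proportion of the integers in $\mathcal L_r$ are not dimensions in rank $r$.
\end{theorem}

The proof of Proposition~\ref{prop:totient} looks at the stabilizer of one coordinate axis. That stabilizer also forces congruences between the dimensions, as in Springer's theory of regular elements \cite{Sp}. This observation is due to \cite{CC}. It is developed in \cite[Section~2.12]{Ce} and \cite[Section~3]{ACDMMS}, using a stratification of the singular fibres. We prove the congruences we need directly from the periods, with no stratification hypothesis. They say that for each unit modulo $n$, one of two explicit numbers is again a dimension. The new step is to choose the unit by a sieve, so that both numbers have large totient, and then to use a second axis. For Theorem~\ref{thm:list} we add a Liouville argument, which bounds the size of the dimensions that solve the congruences.

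We do not determine the optimal constant in Theorem~\ref{thm:main}. We also leave open whether the realized fractions have density one in $\mathcal L_r$, which is the weaker, asymptotic expectation of \cite{CC}.

\section{Conical special geometries and their periods}\label{sec:setup}

This section fixes the definitions and collects the Hodge theory that we use. Let $u_1,\dots,u_r$ be the coordinates on $B=\C^r$. Given positive rational numbers $\Delta_j$, put $E=\sum_j\Delta_ju_j\partial_j$.

For a polarized integral variation of Hodge structure $\V$ of weight one, we write $F$ for the bundle $H^{1,0}$, $\nabla$ for the flat connection, and $Q$ for the polarization. The Hodge norm is given on $F$ by $\|v\|^2=iQ(v,\bar v)$.

\begin{definition}\label{def}
A \textbf{conical special geometry} with dimensions $\Delta_1,\dots,\Delta_r$ consists of an $E$-invariant algebraic hypersurface $D\subset B$ (possibly empty), a variation $\V$ as above on $B^\circ=B\setminus D$, and a holomorphic section $\sigma$ of $F$, such that:
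\begin{enumerate}
\item[(G1)] The map $\xi\mapsto\nabla_\xi\sigma$ is an isomorphism $TB^\circ\to F$, and $\nabla_E\sigma=\sigma$.
\item[(G2)] For the metric $\|\xi\|:=\|\nabla_\xi\sigma\|$, the functions $\|\sigma\|$ and $\|du_j\|$ are bounded on bounded subsets of $B^\circ$.
\end{enumerate}
\end{definition}

The components of $\sigma$ in a flat symplectic basis are the special coordinates and their duals, and the metric is the special K\"ahler metric. Condition (G2) says that along $D$ the K\"ahler potential $\|\sigma\|^2$ stays finite and the metric does not degenerate. The metric may blow up there.

\begin{lemma}\label{lem:fibration}
Let $(X,\omega)$ be a symplectic variety in the sense of \cite{Be}, for instance a smooth one. Suppose that \eqref{eq:fibration} is projective, and that its general fibre is a Lagrangian abelian variety in the smooth locus. Then $B$ carries a conical special geometry with $\Delta_j=d_j/s$.
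\end{lemma}

\begin{proof}
Choose an invariant hypersurface $D$ outside which $\pi$ is smooth. Embed $X$ in $\C^r\times\mathbb P^N$ and let $\kappa$ be the restriction of the standard K\"ahler form. Take $\V=R^1\pi_*\Z$, polarized by $\kappa$.

Let $E$ also denote the generator of the action on $X$, divided by $s$, and put $\theta=\iota_E\omega$. Then $d\theta=\omega$. Let $\sigma$ be the class of $\theta$ on the fibres. For a lift $\tilde\xi$ of $\xi$, the class $\nabla_\xi\sigma$ is the restriction $\alpha$ of $\iota_{\tilde\xi}\omega$ to the fibre. This gives (G1).

The form $\theta$ is holomorphic on an equivariant resolution of $X$. If $\kappa'$ is a K\"ahler form there, then $i\theta\wedge\bar\theta\leq C\kappa'$ over a compact subset of $B$. Hence $\|\sigma(b)\|^2\leq C\int_{X_b}\kappa'\wedge\kappa^{r-1}$, and this integral does not depend on $b$.

Finally, the Hamiltonian vector field $H_j$ of $u_j$ is a derivation of $\mathcal O_X$, by normality. So its $\kappa$-length is bounded over compact sets. On a fibre we have $|du_j(\xi)|=|\alpha(H_j)|\leq C|\alpha|_\kappa$ at every point. Squaring and integrating gives $|du_j(\xi)|\leq C'\|\xi\|$.
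\end{proof}

Fix a conical special geometry. By (G1), parallel transport along the flow of $E$ preserves $F$, and $\sigma(e^{tE}x)=e^t\sigma(x)$. Thus $\|\sigma\|$ is homogeneous of degree $1$, and $\|du_j\|$ of degree $\Delta_j-1$. With $R=\sum_j|u_j|^{1/\Delta_j}$, condition (G2) gives
\begin{equation}\label{eq:growth}
\|\sigma\|\leq CR,\qquad \|du_j\|\leq CR^{\Delta_j-1},\qquad \Delta_j\geq1.
\end{equation}

We need the following results of Schmid \cite[(4.12), (6.1), (6.6), (6.16), (7.22)]{Sch}.

\begin{theorem}\label{thm:schmid}
Let $\V$ be a polarized integral variation of weight one.
\begin{enumerate}
\item Suppose that the base is the complement of $z_1\cdots z_p=0$ in a polydisc. After a substitution $z_k=t_k^h$ for $k\leq p$, the monodromies are unipotent, with commuting logarithms $N_k$ satisfying $N_k^2=0$. Put $\lambda_k=\log t_k/2\pi i$. In a flat frame, $\Phi=\exp(-\sum\lambda_kN_k)F$ is single-valued and extends holomorphically to the polydisc.
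\item On a punctured disc, $\Phi(0)\cap\operatorname{im}N=0$, and $iQ(v,\bar v)>0$ for $0\neq v\in\Phi(0)\cap\ker N$.
\item On a sector of a punctured disc, the Hodge norm and any fixed norm on flat sections agree up to factors $|\log|t||^{\pm C}$ as $t\to0$.
\item On a smooth quasi-projective base, the global flat sections form a constant subvariation.
\end{enumerate}
\end{theorem}

We also use the following form of the Riemann extension theorem. A holomorphic function on the complement of a divisor extends across it if it grows at most like a power of $|\log|t||$ on discs transverse to the smooth part of the divisor.

\section{Congruences and bounds for the dimensions}\label{sec:proofs}

\subsection{Locally invariant periods}

Fix $b\in B$, possibly on $D$. Let $L$ be the space of germs at $b$ of single-valued flat sections of $\V_\Q$. It is a rational vector space of dimension at most $2r$. For $v\in L_\C$, consider the period $a_v=Q(v,\sigma)$.

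\begin{lemma}\label{lem:periods}
The function $a_v$ is holomorphic near $b$. If $v\neq0$, then $da_v(b)\neq0$ or $da_{\bar v}(b)\neq0$.
\end{lemma}

\begin{proof}
We have $|a_v|\leq\|v\|\|\sigma\|$, so $a_v$ extends by (G2) and Theorem~\ref{thm:schmid}(3). Since $da_v(\xi)=Q(v,\nabla_\xi\sigma)$, condition (G1) gives $\|da_v\|=\|v^{0,1}\|$. Therefore
\[
\|v\|^2=\|da_v\|^2+\|da_{\bar v}\|^2 .
\]
If both differentials vanish at $b$, then (G2) gives $\|v(x)\|=O(|x-b|)$. On a line through $b$ not contained in $D$, Theorem~\ref{thm:schmid}(3) then forces $v=0$.
\end{proof}

The next lemma produces an element of $L_\C$.

\begin{lemma}\label{lem:limit}
There are $w\in L_\C$ and a path in $B^\circ$ tending to $b$ along which $\sigma$ converges to $w$ in a flat frame.
\end{lemma}

\begin{proof}
We may assume $b\in D$. Choose a projective birational morphism $\varpi\colon Y\to B$ that is an isomorphism over $B^\circ$, with $Y$ smooth and $\varpi^{-1}(D)$ a simple normal crossing divisor. We can arrange that $Z=\varpi^{-1}(b)$ is a union of its components. Let $\iota\colon B^\circ\to Y$ be the inclusion.

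Near $y\in\varpi^{-1}(D)$, use the coordinates of Theorem~\ref{thm:schmid}(1) and write $\sigma=\exp(\sum\lambda_kN_k)f$. The function $f$ is single-valued and takes values in $\Phi$. It is holomorphic on the polydisc, by (G2) and Theorem~\ref{thm:schmid}(3). Derivatives of $\sigma$ lie in $F$, so
\[
t_k\frac{\partial f}{\partial t_k}+\frac{N_kf}{2\pi i}\in\Phi .
\]
Thus $N_kf\in\Phi$ on $t_k=0$. The limit filtration of a disc transverse to this divisor is $\exp(\sum_{l\neq k}\lambda_lN_l)\Phi$, and the exponential commutes with $N_k$. By Theorem~\ref{thm:schmid}(2), $N_kf$ vanishes on $t_k=0$. Expanding the exponential, we obtain
\[
\sigma=\sum_{I\subset\{1,\dots,p\}}f_I\prod_{k\in I}t_k\log t_k ,\qquad f_\varnothing=f,
\]
with all $f_I$ holomorphic. So $\sigma$ extends continuously to the divisor on every region where the arguments of the $t_k$ are bounded. All its branches have the same limit $w_y=f(0)$ at $y$. This limit is therefore fixed by the monodromies around the $z_k=0$, that is, $w_y\in(\iota_*\V_\C)_y$. In particular, $K=iQ(\sigma,\bar\sigma)$ is continuous on $Y$.

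Let $Z_1$ be a component of $Z$, given locally by $t_1=0$. Away from the other components of $\varpi^{-1}(D)$, the boundary value of $\sigma$ on $Z_1$ is $f$. Its derivatives $\partial_\xi f$ along $Z_1$ lie in $\Phi\cap\ker N_1$. The Levi form of $K|_{Z_1}$ is $iQ(\partial_\xi f,\overline{\partial_\xi f})$. By Theorem~\ref{thm:schmid}(2), it is nonnegative and vanishes only if $\partial_\xi f=0$. Being continuous, $K|_{Z_1}$ is plurisubharmonic on the compact manifold $Z_1$, hence constant. So the boundary value of $\sigma$ is flat along $Z_1$.

By continuity, in the chart at $y\in Z$ every branch of $\sigma$ equals $w_y$ on all of $Z$. Thus the germs $w_y$ form a section of $(\iota_*\V_\C)|_Z$. Since $\varpi$ is proper, the space of such sections is $L_\C$. Any path tending to a point of $Z$ with bounded arguments has the required property.
\end{proof}

\subsection{The stabilizer of an axis}

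Choose any of the dimensions, and number it as $\Delta_1=n/m$, in lowest terms. Put $b=(1,0,\dots,0)$. Let $\eta$ be the smooth section of $\bar F$ defined by
\[
Q(\eta,\nabla_\xi\sigma)=du_1(\xi).
\]
Then $\|\eta\|=\|du_1\|$ and $Q(\eta,\sigma)=\Delta_1u_1$.

\begin{proposition}\label{prop:axis}
Let $\W\subset\V_\Q$ be a subvariation such that $\eta$ takes values in $\W_\C$. For every integer $x$ prime to $n$, there are an index $j$ and a germ $v\in L_\C$ with values in $\W_\C$ such that $\partial_ja_v(b)\neq0$ and
\begin{equation}\label{eq:congruence}
m(\Delta_j-1)\in\pm x+n\Z .
\end{equation}
\end{proposition}

\begin{proof}
Let $L'\subset L$ consist of the germs with values in $\W$. Denote by $\sigma'$ and $w'$ the orthogonal projections to $\W_\C$ of $\sigma$ and of the germ $w$ from Lemma~\ref{lem:limit}. We have $|\Delta_1u_1|=|Q(\eta,\sigma')|\leq\|du_1\|\|\sigma'\|$, so $\|\sigma'\|$ is bounded below near $b$. Passing to the limit along the path, we get
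\[
|a_{\overline{w'}}(b)|=|Q(\overline{w'},w')|=\lim\|\sigma'\|^2>0 .
\]
Hence the functional $v\mapsto a_v(b)$ is nonzero on $L'_\C$.

Put $\tau=2\pi i/\Delta_1$. The map $g=e^{\tau E}$ fixes $b$. Pulling back by $g$ and transporting along the flow defines an automorphism $T$ of the rational space $L'$, with
\begin{equation}\label{eq:equivariance}
a_v\circ g=e^\tau a_{Tv}.
\end{equation}
Evaluation at $b$ shows that $e^{-\tau}$ is an eigenvalue of $T$. It is a primitive $n$-th root of unity, so all primitive $n$-th roots of unity are eigenvalues.

Take an eigenvector for $e^{2\pi ix/n}$. By Lemma~\ref{lem:periods}, this vector or its conjugate is a germ $v$ with $\partial_ja_v(b)\neq0$ for some $j$. Differentiating \eqref{eq:equivariance} at $b$ gives $e^{\tau\Delta_j}=e^\tau e^{\pm2\pi ix/n}$, which is \eqref{eq:congruence}.
\end{proof}

We may always take $\W=\V_\Q$. One value of $\Delta_j$ satisfies \eqref{eq:congruence} for at most two classes $x$. So the numerator $n$ of every dimension satisfies
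\begin{equation}\label{eq:totient}
\varphi(n)\leq2\rho\leq 2r .
\end{equation}
Together with \eqref{eq:growth}, this recovers Proposition~\ref{prop:totient}.

\begin{corollary}\label{cor:pair}
Let $\Dm=n/m$ in lowest terms, and let $0<x<n$ be prime to $n$. Then $(x+m)/m$ or $(n-x+m)/m$ is a dimension of the same geometry.
\end{corollary}

\begin{proof}
The integer $m(\Delta_j-1)$ in \eqref{eq:congruence} lies in $[0,n)$, so it equals $x$ or $n-x$.
\end{proof}

For example, $M(2880)=30030$. For $n=30030$, $m=1$ and $x=11917=17\cdot701$, the two candidates are $2\cdot59\cdot101$ and $2\cdot3\cdot3019$. Their totients $5800$ and $6036$ both exceed $5760$. So $30030$ is not a dimension in rank $2880$. We now find such an $x$ in general.

\subsection{Choice of the unit}

In this subsection $1\leq m\leq n$ are coprime integers, and $p$ denotes a prime. For an integer $x$ we put $y=x+m$ and $y'=n-x+m$.

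\begin{lemma}\label{lem:sieve}
If $\varphi(n)<n/6$, there is $0<x<n$ prime to $n$ with $\varphi(y)\geq n/6$ and $\varphi(y')\geq n/6$.
\end{lemma}

\begin{proof}
Since $\prod_{p\leq19}(1-1/p)>1/6$, the number $n$ has at least nine prime factors. In particular $n>2\cdot10^8$.

Fix a class modulo $105$ on which $3\nmid xy$, $5\nmid xyy'$ and $7\nmid xyy'$. This is possible, as we exclude at most two residues modulo $3$ and at most three modulo $5$ and $7$. Let $A$ be the set of $x\in[3n/8,7n/16]$ in this class that are prime to $n$. Let $k$ be the number of primes $p\geq11$ dividing $n$, and put
\[
H=\frac n{1680}\prod_{p\mid n,\ p\geq11}\Bigl(1-\frac1p\Bigr).
\]
Inclusion--exclusion gives $|A|\geq H-2^k$. It also shows that a class modulo a prime $p\geq11$ contains at most $H/(p-1)+2^k$ elements of $A$.

We first bound the error term. Put $\psi(p)=\sqrt p$ for $p\leq7$, and $\psi(p)=(p-1)/(2\sqrt p)$ for $p\geq11$. All these values exceed $1$. The nine smallest occur at $p=2,3,5,11,13,17,19,23,29$, and their product exceeds $300$. Hence
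\begin{equation}\label{eq:error}
\frac H{2^k}\geq\frac{\sqrt n}{1680}\prod_{p\mid n}\psi(p)\geq\frac{300\sqrt n}{1680}\geq90\log n ,
\end{equation}
because $\sqrt n\geq504\log n$ for $n>2\cdot10^8$.

Let $S(y)$ be the sum of $1/p$ over the primes $p\geq11$ dividing $y$. For $x\in A$ we have $y,y'\leq2n$. Comparison with sums over odd integers gives
\[
\sum_{p\geq11}\frac1{p(p-1)}<\frac1{110}+\frac1{156}+\frac1{30}<\frac1{20},
\qquad
\sum_{11\leq p\leq2n}\frac1p\leq\frac12\log\frac{2n}9 .
\]
Using \eqref{eq:error} in the last step, we get
\[
\sum_{x\in A}\bigl(S(y)+S(y')\bigr)\leq2\sum_{11\leq p\leq2n}\frac1p\Bigl(\frac H{p-1}+2^k\Bigr)
\leq\frac H{10}+2^k\log\frac{2n}9<\frac{H-2^k}9 .
\]
So some $x\in A$ has $S(y)+S(y')<1/9$. For this $x$,
\[
\varphi(y)\geq\frac{3n}8\cdot\frac12\cdot\frac89=\frac n6,\qquad
\varphi(y')\geq\frac{9n}{16}\cdot\frac13\cdot\frac89=\frac n6 .\qedhere
\]
\end{proof}

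\begin{lemma}\label{lem:sieve2}
Let $0<\delta<1/5$, and let $n$ be large in terms of $\delta$. There is $0<x<n$ prime to $n$ such that the numerators of $y/m$ and $y'/m$, in lowest terms, both have totient at least $(1/5-\delta)n$.
\end{lemma}

\begin{proof}
Choose a class of $x$ modulo $12$ as follows. If $m$ is odd, take $x$ odd. If $m$ is even, take $y\equiv2\pmod4$; then $n$ and $y'$ are odd. If $3\nmid m$, require $3\nmid xy$. If $3\mid m$, take $x\equiv-n\pmod3$; then $3\nmid xyy'$.

Let $P$ be the set of primes $p\geq5$ that divide $nm$ or are at most $\log n$. It has $O(\log n/\log\log n)$ elements. Consider the $x\in[(2/5-\delta)n,2n/5]$ in the chosen class for which no $p\in P$ divides $xyy'$. By inclusion--exclusion, their number is at least
\[
\frac{\delta n}{12}\Bigl(\frac25\Bigr)^{|P|}-4^{|P|},
\]
which is positive for large $n$.

Such an $x$ is prime to $n$. Moreover $\gcd(y',m)=1$, and $\gcd(y,m)$ is $1$ for odd $m$ and $2$ for even $m$. There are $O(\log n/\log\log n)$ primes $p\geq5$ dividing $yy'$, and all of them exceed $\log n$. The product of $1-1/p$ over these primes is therefore $1-o(1)$. So the two totients are at least $(1-o(1))y/2$ and $(1-o(1))y'/3$, where $y\geq(2/5-\delta)n$ and $y'\geq3n/5$.
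\end{proof}

\subsection{The largest dimension}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We claim that some dimension $n'/m'$, in lowest terms, satisfies
\begin{equation}\label{eq:second}
\varphi(n')\geq m'\Dm/6 .
\end{equation}
If $\varphi(n)\geq n/6$, take $\Dm$ itself. Otherwise, Lemma~\ref{lem:sieve} and Corollary~\ref{cor:pair} give a dimension $z/m$ with $z\in\Z$ and $\varphi(z)\geq n/6$. Put $d=\gcd(z,m)$, $n'=z/d$ and $m'=m/d$. Then $\varphi(n')\geq\varphi(z)/d\geq n/(6d)$, which is \eqref{eq:second}.

Now \eqref{eq:totient}, applied to $n'/m'$, gives $\Dm\leq6\varphi(n')\leq12\rho$.

In the same way, Lemma~\ref{lem:sieve2}, Corollary~\ref{cor:pair} and \eqref{eq:totient} give $(1/5-\delta)n\leq2\rho$ whenever $n$ is large in terms of $\delta$. This is the second assertion.
\end{proof}

\subsection{Dimensions close to one}

We return to an arbitrary dimension $\Delta_1=n/m$ and write $M=M(r)$. The congruence \eqref{eq:congruence} puts no upper bound on $\Delta_j$. The next statement supplies one.

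\begin{proposition}\label{prop:small}
If $\Delta_1>1$, then for every $x$ prime to $n$ the index $j$ in \eqref{eq:congruence} can be chosen with $\Delta_j\leq M(\Delta_1-1)$.
\end{proposition}

\begin{proof}
Call an index $k$ \emph{large} if $\Delta_k>M(\Delta_1-1)$. As $n\leq M$, a large index has $\Delta_k>1$.

In a flat frame we have $\partial_k\eta\in\bar F$ and $\bar\partial_k\eta\in F$. Differentiating $\|\eta\|^2=-iQ(\eta,\bar\eta)$ gives
\begin{equation}\label{eq:bochner}
\partial_k\bar\partial_k\|\eta\|^2=\|\partial_k\eta\|^2+\|\bar\partial_k\eta\|^2,
\qquad \bigl|\partial_k\|\eta\|^2\bigr|\leq\|\partial_k\eta\|\|\eta\| .
\end{equation}
Let $k$ be large, and let $\ell\not\subset D$ be a line parallel to the $u_k$-axis. By \eqref{eq:bochner} and (G2), $\log\|\eta\|$ extends to a subharmonic function on $\ell$.

At infinity on $\ell$, put $1/u_k=t^h$ as in Theorem~\ref{thm:schmid}(1), and regard $du_1$ as a section of $F^*\cong\Phi^*$. By \eqref{eq:growth} and Theorem~\ref{thm:schmid}(3), it equals $t^\nu\beta$ with $\nu\in\Z$ and $\beta$ holomorphic, $\beta(0)\neq0$. Its norm is $|t|^\nu$ up to powers of $|\log|t||$.

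The section $du_1$ is invariant under the deck group, which acts on $\Phi(0)$ through the finite-order part of the monodromy. Hence $e^{2\pi i\nu/h}$ or its inverse is an eigenvalue of an integral matrix of size $2r$. So the denominator of $\nu/h$ is at most $M$. On the other hand, \eqref{eq:growth} gives
\[
-\frac\nu h\leq\frac{\Delta_1-1}{\Delta_k}<\frac1M .
\]
It follows that $\nu\geq0$, and so $\log\|\eta\|\leq O(\log\log|u_k|)$. A subharmonic function on $\C$ with this growth is constant. By \eqref{eq:bochner}, $\eta$ is flat in every large direction.

Consider the projection of $B^\circ$ that forgets the large coordinates. Over a dense Zariski open set it is a topological fibre bundle \cite[Corollaire~5.1]{Ve}. There the vectors fixed by the monodromy of the fibres form a local subsystem $\W\subset\V_\Q$. It extends to $B^\circ$, since the fundamental group of a dense Zariski open subset surjects onto $\pi_1(B^\circ)$. By Theorem~\ref{thm:schmid}(4) and continuity, $\W$ is a subvariation. By the previous paragraph, $\eta$ takes values in $\W_\C$.

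Apply Proposition~\ref{prop:axis} to $\W$, obtaining $j$ and $v$. Let $k$ be large, and let $\ell$ be a general line parallel to the $u_k$-axis and passing near $b$. The germ $v$ extends to a flat section on $\ell\setminus D$, whose norm is constant by Theorem~\ref{thm:schmid}(4). By \eqref{eq:growth}, $a_v$ is then an entire function on $\ell$ of growth $O(|u_k|^{1/\Delta_k})$. It is constant because $\Delta_k>1$. Thus $\partial_ka_v(b)=0$ for every large $k$, and $j$ is not large.
\end{proof}

\subsection{Examples}\label{sec:examples}

Let $\Sigma$ be the elliptic curve with an automorphism of order $6$. The group $G=\mu_6^r\rtimes S_r$ acts symplectically on $T^*\Sigma^r=\Sigma^r\times\C^r$. The projection
\[
(T^*\Sigma^r)/G\to\C^r/G\cong\C^r
\]
satisfies the hypotheses of Lemma~\ref{lem:fibration}. Coordinates on the base are the elementary symmetric functions of the sixth powers, and the symplectic form has weight one. So the dimensions are $6,12,\dots,6r$. This is the well-known geometry of the rank $r$ theory of type $E_8$, and it shows that Theorem~\ref{thm:main} has the right order of growth.

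\begin{remark}
The optimal constant should be larger than $6$. By the formulas of \cite[Section~2.2]{XY}, the field theory attached to the singularity $z_0^2+z_1^3+z_2^7+z_3^{41}$ has rank $240$ and $\Dm=1722>7\cdot240$. We do not use this example.
\end{remark}

\begin{remark}
The smoothness of the base is essential. Let $A$ be an abelian variety of dimension $r=\varphi(n)/2$ with complex multiplication by $\Z[e^{2\pi i/n}]$. The base of $(T^*A)/\mu_n\to\C^r/\mu_n$ has a generator of dimension $n$, namely the $n$-th power of a linear eigenfunction. So growth of order $r\log\log r$ does occur on singular cones.
\end{remark}

\section{Comparison with the totient bound}

We now deduce the remaining statements of the introduction.

\begin{proof}[Proof of Theorem~\ref{thm:list}]
Let $r\geq2$. Then $M=M(r)\geq12$, so there is a unit $x\not\equiv\pm1\pmod M$. Suppose that $\Delta_1=M/(M-1)$ is a dimension. Proposition~\ref{prop:small} gives an index $j$ with $1\leq\Delta_j\leq M/(M-1)$ such that $(M-1)(\Delta_j-1)$ is an integer congruent to $\pm x$. This integer is $0$ or $1$, a contradiction.

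For the second assertion, fix an integer $q$ with $\varphi(q)\leq q/7$. Every multiple of $q$ in $(12r,14r]$ has totient at most $2r$, and so belongs to $\mathcal L_r$. There are at least $2r/q-1$ such multiples, and none is a dimension in rank $r$, by Theorem~\ref{thm:main}. At most $12r$ integers are dimensions in rank $r$. The unrealized integers therefore make up a proportion bounded away from zero.
\end{proof}

In rank one, all eight elements $1,\frac65,\frac43,\frac32,2,3,4,6$ of $\mathcal L_1$ occur, by Kodaira's fibres with finite monodromy; see \cite[Section~1.3]{CC}. Hence $\mathcal L_r$ is the exact list of dimensions if and only if $r=1$.

\begin{proof}[Proof of Corollary~\ref{cor:charges}]
By \eqref{eq:ST} and Theorem~\ref{thm:main}, $2a-c\leq r\Dm/2\leq6r^2$.

Since $2a-c\geq1/4$, the lower bound holds if $\Dm\leq12$. Otherwise take $n'/m'$ as in \eqref{eq:second}, and put $k=\varphi(n')/2\geq m'\Dm/12>1$. By Proposition~\ref{prop:axis}, at least $k$ distinct positive integers occur among the numbers $m'(\Delta_j-1)$. Therefore
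\[
2a-c\geq\frac12\sum_j(\Delta_j-1)\geq\frac{k^2}{4m'}\geq\frac{\Dm^2}{576}.\qedhere
\]
\end{proof}

The example of Section~\ref{sec:examples} shows that both inequalities are sharp up to constants. The corresponding problem for the smallest dimension remains open. A bound on it that is independent of $r$ would exclude pure supergravity on $\mathrm{AdS}_5$ in the setting of \cite{Pe}, and our argument does not give one.

\end{document}
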